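\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}

\title[The three-term equation for a Mordell-Tornheim zeta function]{A short proof of the three-term functional equation for a generalized Mordell-Tornheim zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Sathyanarayana and Sharan found a three-term functional equation for a generalized Mordell-Tornheim zeta function $\Theta(z,x)$. We prove it in less than a page, using only Euler's gamma integral and elementary calculus. The four values of $\Theta$ in the equation combine into the Mellin transform of a single product of two logarithms, and this is the product that occurs in Rogers' five-term relation for the dilogarithm. The same computation gives three-term equations for a twisted version of $\Theta(z,x)$, for the Herglotz-Hurwitz function $\Phi(z,x)$ and for Ishibashi's functions $\Phi_k(x)$, which those authors had asked for.
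\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The double series
\begin{equation*}
\zeta_{MT}(s_1,s_2,s_3):=\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{1}{n^{s_1}m^{s_2}(n+m)^{s_3}}
\end{equation*}
is named after Tornheim \cite{tornheim} and Mordell \cite{mordell}, who evaluated it at various integer points. Its meromorphic continuation to $\mathbb{C}^3$ is due to Matsumoto \cite{matsumoto}. Dixit, Sathyanarayana and Sharan \cite{dss} introduced a parameter $x>0$ into the series and studied
\begin{equation}\label{theta}
\Theta(z,x):=\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{1}{nm(n+mx)^{z-1}}\qquad(\re(z)>1).
\end{equation}
The inequality $n+mx\geq2\sqrt{nmx}$ shows that \eqref{theta} converges absolutely.

As a function of $x$, this series is a close relative of the Herglotz-Zagier function
\begin{equation*}
F(x):=\sum_{n=1}^{\infty}\frac{\psi(nx)-\log(nx)}{n},
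\end{equation*}
where $\psi=\Gamma'/\Gamma$. While deriving his Kronecker limit formula for real quadratic fields, Zagier \cite[Equation (7.8)]{zagier} showed that
\begin{equation}\label{zagier3}
F(x)-F(x+1)-F\left(\frac{x}{x+1}\right)=-F(1)+\Li_2\left(\frac{1}{x+1}\right).
\end{equation}
Here $\Li_2(w):=-\int_0^w\log(1-y)\,dy/y$ is the dilogarithm, which equals $\sum_{n\geq1}w^n/n^2$ for $|w|\leq1$. Equations with these three arguments also govern the period functions of Lewis and Zagier \cite{lz}, and Radchenko and Zagier \cite{rz} have found many further equations for $F(x)$.

The counterpart of \eqref{zagier3} for $\Theta(z,x)$ is the following theorem. It is the first result announced in the abstract of \cite{dss}, and it has by far the longest proof among the four theorems stated in the introduction there.

\begin{theorem}[{\cite[Theorem 1.2]{dss}}]\label{main}
If $x>0$ and $\re(z)>1$, then
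\begin{align}\label{main eqn}
&\Theta(z,x)-\Theta(z,x+1)-(x+1)^{1-z}\Theta\left(z,\frac{x}{x+1}\right)\nonumber\\
&=-(x+1)^{1-z}\Theta(z,1)+\left(1+x^{1-z}-(x+1)^{1-z}\right)\zeta(z+1)\nonumber\\
&\quad-\frac{1}{\Gamma(z-1)}\int_0^\infty t^{z-2}\left\{\Li_2\left(\frac{e^{-(x+1)t}-e^{-xt}}{e^{-(x+1)t}-1}\right)+\Li_2\left(\frac{e^{-(x+1)t}-e^{-t}}{e^{-(x+1)t}-1}\right)\right\}dt.
\end{align}
\end{theorem}

The proof in \cite[Section 2]{dss} passes from $\Theta(z,x)$ to a regularized integral, at the cost of extra terms containing $\psi(z-1)$, $\zeta(z)$ and $\zeta'(z)$. That integral is split into two auxiliary integrals $H_1$ and $H_2$, and a two-term and a three-term equation are established for each. The three-term equation for $H_2$ rests on Hill's dilogarithm formula and two applications of Landen's identity. The extra terms cancel when the pieces are reassembled. Later papers treat Kronecker limit type formulas and two-term equations \cite{ss1,ss2}, multiple series \cite{mos}, and Hecke operators \cite{bm}, but we know of no other proof of Theorem \ref{main}.

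Our proof starts by moving $\Theta(z,1)$ to the left of \eqref{main eqn}. Put
\begin{equation}\label{ABC}
L_\alpha(t):=-\log(1-e^{-\alpha t}),\qquad A:=L_1,\qquad B:=L_x,\qquad C:=L_{x+1}.
\end{equation}
The four $\Theta$-terms are then the Mellin transforms of the four terms on the left of
\begin{equation}\label{factor}
AB-AC-CB+C^2=(A-C)(B-C),
\end{equation}
and one differentiation expresses the product on the right through five dilogarithms. No regularization, auxiliary integral or two-term equation is needed. The complete argument is in Sections \ref{mellin} and \ref{proof}.

The dilogarithm identity in question is Rogers' form \cite{rogers} of the classical five-term relation, of which Hill's formula is another form; see \cite[Chapter 1]{lewin}. We include its standard proof by differentiation. The representation of $\Theta(z,x)$ as the transform of $AB$ is also known, and is used for another purpose in \cite[Section 3.4]{dss}. What we add is the observation that \eqref{factor} joins the two directly.

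The computation also applies to the Herglotz-Hurwitz function of \cite{dss},
\begin{equation}\label{phi}
\Phi(z,x):=\sum_{m=1}^{\infty}\frac1m\left(\zeta(z,mx)-\frac{(mx)^{1-z}}{z-1}\right)\qquad(\re(z)>0),
\end{equation}
where $\zeta(z,y)$ is the Hurwitz zeta function. The singularity at $z=1$ is removable, and $\Phi(1,x)=-F(x)$. Finding a three-term equation for $\Phi(z,x)$ is posed as a problem in \cite[Section 6, (4)]{dss}. We obtain the following one in Section \ref{hh}.

\begin{theorem}\label{phi3}
If $x>0$ and $\re(z)>0$, then
\begin{align}\label{phi3 eqn}
&\Phi(z,x)-\Phi(z,x+1)-(x+1)^{1-z}\Phi\left(z,\frac{x}{x+1}\right)\nonumber\\
&=-(x+1)^{1-z}\Phi(z,1)-\frac{1}{\Gamma(z)}\int_0^\infty t^{z-1}K_x(t)\,dt,
\end{align}
where
\begin{equation*}
K_x(t):=-\frac{d}{dt}\Li_2\left(\frac{e^{-(x+1)t}-e^{-xt}}{e^{-(x+1)t}-1}\right).
\end{equation*}
\end{theorem}

At $z=1$ the integral equals $\Li_2(1/(x+1))$, and \eqref{phi3 eqn} becomes \eqref{zagier3}. The higher Taylor coefficients give three-term equations for Ishibashi's functions (Corollary \ref{ishibashi3}). In Section \ref{others} we derive the other three theorems of the introduction of \cite{dss} from the same transform.

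\section{Three-term equations for the generalized Mordell-Tornheim zeta function}

\subsection{Two Mellin transforms}\label{mellin}

For $\re(s)>0$, write
\begin{equation*}
\M_s[f]:=\frac{1}{\Gamma(s)}\int_0^\infty t^{s-1}f(t)\,dt.
\end{equation*}
Euler's integral says that $\M_s[e^{-\lambda t}]=\lambda^{-s}$ for $\lambda>0$. Hence, by Fubini's theorem,
\begin{equation}\label{termwise}
\M_s\Big[\sum_jc_je^{-\lambda_jt}\Big]=\sum_jc_j\lambda_j^{-s}\qquad(\lambda_j>0)
\end{equation}
whenever the series on the right converges absolutely, and the integral then converges absolutely too. Since $L_\alpha(t)=\sum_{n\geq1}e^{-n\alpha t}/n$, it follows that for $\alpha,\beta>0$ and $\re(z)>1$,
\begin{equation}\label{two transforms}
\M_{z-1}[L_\alpha L_\beta]=\alpha^{1-z}\,\Theta\left(z,\frac{\beta}{\alpha}\right),\qquad
\M_{z-1}\left[\Li_2(e^{-\alpha t})\right]=\alpha^{1-z}\zeta(z+1).
\end{equation}

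\subsection{The functional equation for $\Theta(z,x)$}\label{proof}

From now on, a prime denotes $d/dt$.

\begin{proof}[Proof of Theorem \ref{main}]
For $t>0$, let
\begin{equation*}
a:=e^{-t},\qquad b:=e^{-xt},\qquad p:=\frac{a(1-b)}{1-ab},\qquad q:=\frac{b(1-a)}{1-ab}.
\end{equation*}
Thus $q$ and $p$ are the arguments of the dilogarithms in \eqref{main eqn}, and $0<p<a$, $0<q<b$. Since $1-p=(1-a)/(1-ab)$ and $1-q=(1-b)/(1-ab)$, we have, in the notation \eqref{ABC},
\begin{equation*}
P:=-\log(1-p)=A-C,\qquad Q:=-\log(1-q)=B-C,\qquad p=ae^{-Q},\qquad q=be^{-P}.
\end{equation*}
The rule $(\Li_2(w))'=-\log(1-w)\,w'/w$ therefore gives
\begin{gather}
(\Li_2(p))'=-P(1+Q'),\qquad(\Li_2(q))'=-Q(x+P'),\label{halves}\\
\left(\Li_2(a)+\Li_2(b)-\Li_2(ab)\right)'=-A-xB+(x+1)C=-P-xQ.\nonumber
\end{gather}
So both sides of
\begin{equation}\label{five}
(A-C)(B-C)=\Li_2(a)+\Li_2(b)-\Li_2(ab)-\Li_2(p)-\Li_2(q)
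\end{equation}
have derivative $PQ'+QP'$. Both tend to $0$ as $t\to\infty$, which proves \eqref{five}.

Now expand the left side as in \eqref{factor} and apply $\M_{z-1}$. By \eqref{two transforms},
\begin{align*}
&\Theta(z,x)-\Theta(z,x+1)-(x+1)^{1-z}\Theta\left(z,\frac{x}{x+1}\right)+(x+1)^{1-z}\Theta(z,1)\\
&=\left(1+x^{1-z}-(x+1)^{1-z}\right)\zeta(z+1)-\M_{z-1}\left[\Li_2(p)+\Li_2(q)\right].
\end{align*}
The last transform converges absolutely because those of all the other terms in \eqref{five} do. This is \eqref{main eqn}.
\end{proof}

\subsection{A twisted analogue}

For complex $u,v$ with $0<|u|,|v|\leq1$, let
\begin{equation*}
\Theta(z,x;u,v):=\sum_{n=1}^{\infty}\sum_{m=1}^{\infty}\frac{u^mv^n}{nm(n+mx)^{z-1}},\qquad\Li_{z+1}(u):=\sum_{n=1}^\infty\frac{u^n}{n^{z+1}}.
\end{equation*}
It is asked in \cite[Section 6, (8)]{dss} whether this double series satisfies a three-term equation. It does, and the parameters $u,v$ transform as in the equation of Choie and Kumar \cite[Equation (2.7)]{ck} for the Herglotz-Zagier-Novikov function.

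\begin{theorem}\label{twisted}
Let $x>0$, $\re(z)>1$ and $0<|u|,|v|\leq1$. With $a=ve^{-t}$, $b=ue^{-xt}$ and the principal branch of $\Li_2$,
\begin{align*}
&\Theta(z,x;u,v)-\Theta(z,x+1;uv,v)-(x+1)^{1-z}\Theta\left(z,\frac{x}{x+1};u,uv\right)\\
&=-(x+1)^{1-z}\Theta(z,1;uv,uv)+\Li_{z+1}(v)+x^{1-z}\Li_{z+1}(u)-(x+1)^{1-z}\Li_{z+1}(uv)\\
&\quad-\frac{1}{\Gamma(z-1)}\int_0^\infty t^{z-2}\left\{\Li_2\left(\frac{a(1-b)}{1-ab}\right)+\Li_2\left(\frac{b(1-a)}{1-ab}\right)\right\}dt.
\end{align*}
\end{theorem}

\begin{proof}
Define $p,q$ as before from the new $a,b$, and in this proof let $A,B,C$ be the principal values of $-\log(1-a)$, $-\log(1-b)$, $-\log(1-ab)$. The numbers $1-a$, $1-b$, $1-ab$ have positive real part. Hence $p,q\notin[1,\infty)$, and $-\log(1-p)=A-C$, $-\log(1-q)=B-C$ hold for principal values. We still have $a'=-a$ and $b'=-xb$, so the proof of \eqref{five} is unchanged. Apply $\M_{z-1}$ to \eqref{five} and use \eqref{termwise}.
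\end{proof}

\section{Three-term equations for the Herglotz-Hurwitz and Ishibashi functions}\label{hh}

We return to the notation of Section \ref{proof}.

\subsection{The functional equation for $\Phi(z,x)$}

Let $\sigma=\re(z)>0$ and $y>0$. The function
\begin{equation*}
\zeta(z,y)-\frac{y^{1-z}}{z-1}=\sum_{n=0}^{\infty}\int_0^1\left((y+n)^{-z}-(y+n+w)^{-z}\right)dw
\end{equation*}
is analytic in $z$, and its modulus is at most $|z|\int_y^\infty w^{-\sigma-1}dw=|z|y^{-\sigma}/\sigma$. Thus \eqref{phi} converges locally uniformly and is analytic in $\re(z)>0$.

For $\re(z)>1$ and $\alpha,\beta>0$, the expansion $-L_\alpha'=\alpha\sum_{n\geq1}e^{-n\alpha t}$, together with \eqref{termwise} and \eqref{phi}, gives
\begin{align}\label{phi transform}
-\M_z[L_\alpha'L_\beta]&=\sum_{m=1}^\infty\sum_{n=1}^\infty\frac{\alpha}{m(n\alpha+m\beta)^z}\nonumber\\
&=\alpha^{1-z}\Phi\left(z,\frac{\beta}{\alpha}\right)+\frac{\beta^{1-z}\zeta(z)}{z-1}-\alpha\beta^{-z}\zeta(z+1),
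\end{align}
where the last term removes the summand $n=0$ of the Hurwitz series. The double series converges absolutely since $\sum_{n\geq1}(n+y)^{-\sigma}\leq y^{1-\sigma}/(\sigma-1)$. The case $\alpha=1$ of \eqref{phi transform} appears in \cite[Section 4]{dss}.

\begin{proof}[Proof of Theorem \ref{phi3}]
The second formula in \eqref{halves} reads
\begin{equation*}
-K_x=-A'B+A'C+C'B-C'C-xQ.
\end{equation*}
Let $\re(z)>1$, apply $\M_z$, and use \eqref{phi transform} on the first four terms. The multiples of $\zeta(z)$ cancel in pairs. The multiples of $\zeta(z+1)$ add up to $x\left(x^{-z}-(x+1)^{-z}\right)\zeta(z+1)=\M_z[xQ]$, which cancels the fifth term. What remains is
\begin{equation*}
-\M_z[K_x]=\Phi(z,x)-\Phi(z,x+1)-(x+1)^{1-z}\left(\Phi\left(z,\frac{x}{x+1}\right)-\Phi(z,1)\right).
\end{equation*}
The functions $P$ and $Q$ extend smoothly to $t=0$, since $1-p$ and $1-q$ do so with positive values. Hence $K_x=Q(x+P')$ is bounded near $0$, and it is $O(e^{-xt})$ as $t\to\infty$. Both sides are therefore analytic in $\re(z)>0$, and the identity holds there.
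\end{proof}

\subsection{The functional equation for $\Phi_k(x)$}

The generalized digamma functions $\psi_j$ are determined by the expansion $\zeta(z,y)=\frac{1}{z-1}-\sum_{j\geq0}\psi_j(y)(1-z)^j/j!$. For $k\geq1$, let
\begin{equation*}
\Phi_k(x):=\sum_{n=1}^\infty\frac{k\psi_{k-1}(nx)-\log^k(nx)}{n},\qquad
S_k(t):=\left.\frac{d^{k-1}}{dz^{k-1}}\frac{t^{z-1}}{\Gamma(z)}\right|_{z=1}.
\end{equation*}
Both were introduced by Ishibashi \cite{ishibashi}; this description of $S_k$ is from \cite[Lemma 3.1]{dss}. For the derivatives of the $\Phi_k$, a three-term equation is given in \cite[Theorem 3.8]{dss}, and multi-term equations are given by Banerjee and Mandal \cite{bm}. The next result concerns the functions themselves.

\begin{corollary}\label{ishibashi3}
For $k\geq1$ and $x>0$,
\begin{align*}
&\Phi_k(x)-\Phi_k(x+1)-\sum_{j=1}^k\binom{k}{j}\log^{k-j}(x+1)\left(\Phi_j\left(\frac{x}{x+1}\right)-\Phi_j(1)\right)\\
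&=(-1)^{k-1}k\int_0^\infty S_k(t)K_x(t)\,dt.
\end{align*}
\end{corollary}

\begin{proof}
By local uniform convergence, \eqref{phi} may be expanded termwise about $z=1$. This gives $(z-1)\Phi(z,x)=\sum_{k\geq1}\Phi_k(x)(1-z)^k/k!$, in agreement with \cite[Lemma 3.2]{dss}. Multiply \eqref{phi3 eqn} by $z-1$ and compare the coefficients of $(1-z)^k/k!$. The bounds on $K_x$ permit differentiation under the integral sign.
\end{proof}

\section{The Laurent expansion and the two-term equations}\label{others}

\subsection{The expansion of $\Theta(z,x)$ at $z=1$}

On $(0,1]$ we have $AB=\log(t)\log(xt)+O_x(t(1+|\log t|))$, and $AB$ decays exponentially at infinity. Put $s=z-1$. Splitting the first integral in \eqref{two transforms} at $t=1$ in the usual way, we get
\begin{equation*}
\Gamma(s)\Theta(z,x)=\int_0^1t^{s-1}\log(t)\log(xt)\,dt+h(s)=\frac{2}{s^3}-\frac{\log(x)}{s^2}+h(s),
\end{equation*}
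with $h$ analytic in $\re(s)>-1$. Now $1/\Gamma(s)=s+\gamma s^2+\big(\frac{\gamma^2}{2}-\frac{\pi^2}{12}\big)s^3+O(|s|^4)$, where $\gamma$ is Euler's constant. Hence, as $z\to1$,
\begin{equation*}
\Theta(z,x)=\frac{2}{(z-1)^2}+\frac{2\gamma-\log(x)}{z-1}+\gamma^2-\gamma\log(x)-\frac{\pi^2}{6}+O(|z-1|).
\end{equation*}
This is \cite[Theorem 1.1]{dss}. See \cite{mos} for its extension to multiple series.

\subsection{The two-term equation for $\Phi(z,x)$}

Let $\re(z)>1$. By \eqref{termwise}, $\Theta(z,x)=-\M_z[(AB)']$. The product rule and \eqref{phi transform} turn this into
\begin{equation*}
\Theta(z,x)=\Phi(z,x)+x^{1-z}\Phi\left(z,\frac1x\right)+\frac{1+x^{1-z}}{z-1}\zeta(z)-(x+x^{-z})\zeta(z+1),
\end{equation*}
which is \cite[Theorem 1.3]{dss}. The original proof of this identity is already short, and ours is the same calculation in different notation.

\subsection{The two-term equation for $J_{r,\chi_1,\chi_2}(z,x)$}

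Let $\chi_1,\chi_2$ be Dirichlet characters modulo $r>1$, let $\zeta_r=e^{2\pi i/r}$, and let $G(n,\chi)=\sum_{j=1}^r\chi(j)\zeta_r^{jn}$. For $\re(z)>0$ and $x>0$, the Herglotz-type integral of \cite{dss} is
\begin{equation*}
J_{r,\chi_1,\chi_2}(z,x):=\frac{1}{\Gamma(z)}\int_0^1\frac{(\log(1/y))^{z-1}}{y(1-y^r)}\sum_{\ell=1}^rG(\ell,\chi_2)y^\ell\sum_{j=1}^r\chi_1(j)\log(1-\zeta_r^jy^x)\,dy.
\end{equation*}
For $\nu=1,2$, put
\begin{equation*}
\Lambda_\nu(t):=-\sum_{j=1}^{r}\chi_\nu(j)\log(1-\zeta_r^je^{-t})=\sum_{n=1}^\infty\frac{G(n,\chi_\nu)}{n}e^{-nt}.
\end{equation*}
Since $\chi_\nu(r)=0$, this function extends smoothly to $t=0$, and both it and its derivative decay exponentially. The substitution $y=e^{-t}$ and the periodicity of the Gauss sum give $J_{r,\chi_1,\chi_2}(z,x)=\M_z[\Lambda_1(xt)\Lambda_2'(t)]$. After rescaling $t$, we likewise get $x^{1-z}J_{r,\chi_2,\chi_1}(z,1/x)=\M_z[x\Lambda_1'(xt)\Lambda_2(t)]$. Therefore, for $\re(z)>0$,
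\begin{equation}\label{J}
J_{r,\chi_1,\chi_2}(z,x)+x^{1-z}J_{r,\chi_2,\chi_1}\left(z,\frac1x\right)=\M_z\left[\big(\Lambda_1(xt)\Lambda_2(t)\big)'\right].
\end{equation}
When $\re(z)>1$, formula \eqref{termwise} evaluates the right side as
\begin{equation*}
-\sum_{n=1}^\infty\sum_{m=1}^\infty\frac{G(m,\chi_1)G(n,\chi_2)}{mn(n+mx)^{z-1}}.
\end{equation*}
This is \cite[Theorem 1.4]{dss}, whose form for primitive characters follows from $G(n,\chi)=\bar\chi(n)G(1,\chi)$.

\begin{remark}
At $z=1$, the right side of \eqref{J} is $-\Lambda_1(0)\Lambda_2(0)$ by the fundamental theorem of calculus. In \cite[Section 5.2]{dss}, this value is reached by continuing the double series analytically with Crandall's method.
\end{remark}

\section{Concluding remarks}

Theorem \ref{main} is, term by term, the Mellin transform of the five-term relation along the curve $(a,b)=(e^{-t},e^{-xt})$. We end with two questions suggested by this.

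\vspace{0.2cm}
\noindent
(1) We have not evaluated the integral in Corollary \ref{ishibashi3} in closed form for any $k\geq2$. Can this be done, at least for rational $x$?

\vspace{0.2cm}
\noindent
(2) Radchenko and Zagier \cite{rz} attach a functional equation of $F(x)$ to each Hecke operator. Do these equations lift to $\Theta(z,x)$ and $\Phi(z,x)$ through identities like \eqref{factor}?

\end{document}
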